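# Mod two nilpotency on moduli of rank two bundles, one handle at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scaduto and Stoffregen showed that the degree two class on the moduli space of stable bundles of rank two and odd degree over a genus $g$ curve has nilpotency degree $2g$ modulo two, and $g$ when the determinant is fixed. We give a one-page proof that uses no intersection formula and no generators for the cohomology. A cover by $g$ open sets, one for each handle, yields a single relation, and a family of extensions shows that the resulting bounds are sharp. In an independent last section we also give a short derivation of their pairing formula.

## 1. Introduction

Let $C$ be a compact Riemann surface of genus $g\ge1$ with base point $o$. Let $M$ be the moduli space of stable bundles on $C$ of rank two and a fixed odd degree, and let $N\subset M$ be a fibre of the determinant map. For a universal bundle $V$ on $M\times C$, put
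$$V_o=V|_{M\times\{o\}},\qquad a_1=c_1(V_o),\qquad \alpha=a_1|_N .$$
Changing $V$ by a line bundle from $M$ changes $a_1$ by an even class, so these classes are canonical modulo two.

**Theorem 1** (Scaduto–Stoffregen [SS, Theorem 1.1]). *With coefficients in $\mathbb Z/2$,*
$$\alpha^{g}=0,\quad \alpha^{g-1}\neq0\quad\text{in }H^*(N),\qquad\qquad a_1^{2g}=0,\quad a_1^{2g-1}\neq0\quad\text{in }H^*(M).$$

**The previous proof.** The only proof I know is the original one. It has three stages.

1. Thaddeus's intersection numbers [Th] and Zagier's generating functions [Z] are used to express the pairings of integral generators through symmetric functions.
2. Vanishing is checked by pairing against all monomials in these generators. This needs the theorems of Atiyah and Bott [AB] on integral generation and absence of torsion. For $M$ it also needs a double induction.
3. Nonvanishing comes from parity computations with symmetric functions and Lucas's theorem.

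**What is new.** Our proof uses none of these stages. It rests on the relation
$$\prod_{i=1}^g\,(a_1+b_ib_i')=0\quad\text{in }H^*(M;\mathbb Z/2),$$
where $b_i,b_i'$ are the standard degree one classes. This relation holds because a product of commutators can equal $-1$ only if one of them is nontrivial. I have not found the relation, or this proof of Theorem 1, in the literature. The only inputs are the two standard descriptions of $M$, recalled in Section 2, and textbook facts about vector bundles.

Two ideas are borrowed. Weitsman [W] used holonomies as sections of bundles to prove Newstead's conjecture on the degree four class; see also [GW]. The family of extensions in Lemma 3 is a variant, with moving determinant, of one used by Ramanan [R] and King–Newstead [KN, §4].

The proof of Theorem 1 is complete at the end of Section 3. It does not need the pairing formula [SS, Theorem 1.2], which is the main technical result of that paper. Section 4 proves that formula separately, without assuming Thaddeus's general intersection formula or Zagier's results.

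## 2. Setting

In Sections 2 and 3, cohomology has coefficients in $\mathbb Z/2$. Tensoring with a fixed line bundle on $C$ does not change $V_o$, so we take the degree to be $1$. The determinant then maps $M$ to $J=\operatorname{Pic}^1(C)$. Let
$$R=\Big\{(A_1,B_1,\dots,A_g,B_g)\in U(2)^{2g}\ :\ \prod_{i}[A_i,B_i]=-1\Big\}.$$

We use the Narasimhan–Seshadri description of $M$ in its usual form ([NS]; see also [AB], [J]):

- $PU(2)$ acts freely on $R$ by conjugation, and $M=R/PU(2)$.
- The determinant map $M\to J\cong U(1)^{2g}$ is given by $(\det A_i,\det B_i)_i$.
- $\mathbb P(V_o)=R\times_{PU(2)}\mathbb{CP}^1$. This expresses that the $\mathbb C^2$ on which a tuple acts is the fibre over $o$ of the corresponding bundle.

Thus the oriented rank three bundle
$$E=R\times_{PU(2)}\mathfrak{su}(2)$$
is the adjoint bundle $\mathfrak{su}(V_o)$. Hence $w:=w_2(E)$ is the reduction of $a_1$ modulo two.

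Let $b_i,b_i'\in H^1(J)$ be the pullbacks of the generator of $H^1(U(1))$ by the coordinates $\det A_i$ and $\det B_i$. We use the same names for their pullbacks to $M$. They have square zero, and they vanish on $N$. Put
$$\varepsilon_i=b_ib_i',\qquad \varepsilon=\varepsilon_1\cdots\varepsilon_g .$$
Then $\varepsilon$ is the nonzero top class of the torus $J$.

## 3. Proof of Theorem 1

**Lemma 2.** $\prod_{i=1}^g(w+\varepsilon_i)=0$ *in $H^*(M)$.*

*Proof.* Let $\Omega_i\subset M$ be the open set where $A_i$ and $B_i$ do not commute. These $g$ sets cover $M$, because $\prod[A_i,B_i]\ne1$. We claim that $w+\varepsilon_i$ vanishes on $\Omega_i$.

For $A\in U(2)$ consider the real line
$$\ell(A)=\{s\in\mathbb C:\ s^2\det A\in[0,\infty)\}.$$
As $\det A$ runs round the circle, these lines form the Möbius bundle. So $\ell(A_i)$ and $\ell(B_i)$ define real line bundles $\ell_i,\ell_i'$ on $M$ with first Stiefel–Whitney classes $b_i,b_i'$.

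For $s\in\ell(A)$, the matrix $sA$ is a real multiple of an element of $SU(2)$, that is, a quaternion. Its imaginary part lies in $\mathfrak{su}(2)$, is linear in $s$, and is equivariant under conjugation. Applying this to $A_i$ and $B_i$ gives a bundle map $\ell_i\oplus\ell_i'\to E$.

Two quaternions with linearly dependent imaginary parts commute, so this map is injective over $\Omega_i$. Since $E$ is oriented,
$$E|_{\Omega_i}\cong \ell_i\oplus\ell_i'\oplus(\ell_i\otimes\ell_i').$$
Therefore $w=b_ib_i'+(b_i+b_i')^2=\varepsilon_i$ on $\Omega_i$, as claimed.

It follows that $w+\varepsilon_i$ lifts to $H^2(M,\Omega_i)$. The product of the $g$ lifts lies in $H^{2g}(M,\Omega_1\cup\dots\cup\Omega_g)=0$. ∎

**Lemma 3.** *There are a rank $g$ complex vector bundle $W$ on $J$ and a map $\varphi:\mathbb P(W)\to M$ over $J$ such that $\varphi^*w=h$, where $h$ is $c_1(\mathcal O(1))$ modulo two.*

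*Proof.* For $L\in J$, every nonsplit extension $0\to\mathcal O\to F\to L\to0$ is stable. Indeed, a line subbundle of positive degree cannot lie in $\mathcal O$. It would therefore map nontrivially to $L$, hence isomorphically, and split the extension.

We have $H^0(L^{-1})=0$, so $\operatorname{Ext}^1(L,\mathcal O)=H^1(L^{-1})$ has dimension $g$. Let $\mathcal L$ be the Poincaré bundle on $J\times C$ that is trivial on $J\times\{o\}$. Then $W=R^1\mathrm{pr}_{J*}\mathcal L^{-1}$ is a vector bundle of rank $g$. Let $\mathbb P(W)$ be its bundle of lines. Omitting pullbacks, the Leray spectral sequence gives
$$\operatorname{Ext}^1_{\mathbb P(W)\times C}(\mathcal L,\mathcal O(1))=\operatorname{Hom}_{\mathbb P(W)}(\mathcal O(-1),W).$$
The tautological inclusion thus defines the universal nonsplit extension
$$0\to\mathcal O(1)\to\mathcal F\to\mathcal L\to0 .$$

This family of stable bundles is classified by a map $\varphi$, which lies over $J$ because $\det F=L$. The pullback of $V$ differs from $\mathcal F$ by a line bundle from $\mathbb P(W)$. Hence $\varphi^*w=c_1(\mathcal F_o)=h$ modulo two. ∎

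**Proof of Theorem 1.** Restricting Lemma 2 to $N$ gives $\alpha^g=0$. By Lemma 3, $\varphi$ maps a fibre $\mathbb{CP}^{g-1}$ into $N$ and pulls $\alpha$ back to the hyperplane class. So $\alpha^{g-1}\neq0$.

For $M$, consider the polynomial $p(t)=\prod_i(t+\varepsilon_i)\in H^*(J)[t]$, whose constant term is $\varepsilon$. Since $\varepsilon_i^2=0$ and the characteristic is two,
$$p(t)^2=t^{2g},\qquad p(t)\,\varepsilon=t^g\varepsilon,\qquad\text{and so}\qquad p(t)\cdot\frac{p(t)-\varepsilon}{t}=t^{2g-1}-t^{g-1}\varepsilon .$$
Lemma 2 says that $p(w)=0$. Hence
$$w^{2g}=0\qquad\text{and}\qquad w^{2g-1}=w^{g-1}\varepsilon .$$
The last class pulls back under $\varphi$ to $h^{g-1}\varepsilon$, which is the nonzero top class of $\mathbb P(W)$. So $w^{2g-1}\ne0$. ∎

**Remark.** The proof gives more than Theorem 1. The classes $1,h,\dots,h^{g-1}$ form a basis of $H^*(\mathbb P(W))$ over $H^*(J)$. So the subring of $H^*(M;\mathbb Z/2)$ generated by $a_1$ and the $b_i,b_i'$ is exactly $H^*(J)[t]/(p(t))$.

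## 4. The pairing formula

This section is independent of Sections 2 and 3. Coefficients are now rational, $g\ge2$, and $V$ is a universal bundle on $N\times C$ of degree $4g-3$. Its direct image on $N$ is a vector bundle of rank $2g-1$. Let $\xi_i$ be the Chern classes of this bundle, formally twisted by $(\det V_o)^{-1/2}$.

Write $m_\lambda$ and $e_n$ for the monomial and elementary symmetric functions, and put
$$U(T)=\sum_{n\ge0}m_{(2^n1)}(-T)^n,\qquad Q(T)=\sum_{n\ge0}e_{2n+1}T^n .$$
Square brackets denote extraction of a coefficient.

**Theorem 4** ([SS, Theorem 1.2]). *For every partition $\lambda=(\lambda_1,\dots,\lambda_n)$ of $3g-3$,*
$$\int_N\xi_{\lambda_1}\cdots\xi_{\lambda_n}=2^{1-g}\,[m_\lambda T^{g-1}]\ \frac{U(T)^g}{Q(T)} .$$

The plan is as follows. Chern classes vanish above the rank, and the resulting relations (Mumford's) determine integration up to a scalar. The addition formula for $\sinh$ shows that an explicit functional satisfies the same relations.

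The formulas of Step 1 and the evaluation in Step 4 are due to Zagier [Z]. Step 2 is part of the known structure of the rational cohomology [B, KN, ST, Z]. The substitution in Step 5 is that of [SS]. All of these are proved below. The contribution here is the short route between them, through Step 3.

### Notation and inputs

Let $\omega$ be the orientation class of $C$, and let $f_1,\dots,f_{2g}$ be a symplectic basis of $H^1(C;\mathbb Z)$ with $f_jf_{j+g}=\omega$. Newstead's classes are defined by
$$c_2(\operatorname{End}V)=2\alpha\omega+4\psi-\beta,\qquad \psi=\sum_{j=1}^{2g}\psi_jf_j,\qquad \gamma=-2\sum_{j=1}^g\psi_j\psi_{j+g}.$$
With the normalization of $V$ in [SS], this $\alpha$ is the class of Section 1.

Besides Grothendieck–Riemann–Roch we use two standard facts, and only to fix one constant.

- **(a)** The class $\alpha$ is ample, so $\int_N\alpha^{3g-3}>0$ (see [R], [AB]).
- **(b)** $\int_N\gamma^{g-1}=\pm2^{g-1}g!$. This is a point count from [Th]: the class $\pm\psi_j\psi_{j+g}$ is Poincaré dual to the genus $g-1$ moduli space $\{A_j=B_j=1\}$, and in genus one the moduli space is a point.

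Put $\gamma^*=\alpha\beta+2\gamma$. Let $S=\mathbb Q[\alpha,\beta,\gamma]=\mathbb Q[\alpha,\beta,\gamma^*]$ be the polynomial ring with weights $1,2,3$, and let $\rho$ be a formal square root of $\beta$. For $y=\rho(u+\beta v)$ write
$$X(u,y)=\exp(u\alpha+v\gamma^*)=\exp\Big(\frac{\gamma^*y}{\rho^3}-\frac{2\gamma u}{\beta}\Big).$$
Then $X(u,y)X(u',y')=X(u+u',y+y')$.

### Step 1. Relations

Let $\mathcal L$ now be the normalized Poincaré bundle on $\operatorname{Pic}^0(C)\times C$, with first Chern class $\eta=\sum\theta_jf_j$. Then
$$\psi^2=\gamma\omega,\qquad \eta^2=-2\theta\omega,\qquad \psi\eta=\sigma\omega,\qquad \omega\psi=\omega\eta=\omega^2=0,$$
where $\theta=\sum_{j\le g}\theta_j\theta_{j+g}$ and $\sigma=\sum_{j\le g}(\psi_{j+g}\theta_j-\psi_j\theta_{j+g})$.

Stable bundles of slope greater than $2g-2$ have no $H^1$. So the direct image of $V\otimes\mathcal L$ on $N\times\operatorname{Pic}^0(C)$ is a vector bundle of rank $2g-1$. Let $Z$ be its formal twist by $(\det V_o)^{-1/2}$. Then
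$$c(x)=\sum_ic_i(Z)(-2x)^i$$
has degree at most $2g-1$, and it restricts on $N$ to $\sum_i\xi_i(-2x)^i$.

To compute $c(x)$, we treat $\alpha,\beta,\gamma,\theta,\sigma$ as indeterminates and invert $\rho$. Cohomology classes are substituted only in (1) below, whose coefficients are polynomials. The Chern roots of the twisted $V$ are $(2g-\frac32)\omega\pm\frac r2$, where
$$r^2=\beta-4\psi-2\alpha\omega,\qquad r=\rho-\frac{2\psi}{\rho}-\frac{\gamma^*\omega}{\rho^3}.$$
By Grothendieck–Riemann–Roch,
$$\operatorname{ch}Z=[\omega]\ \big(1+(g-\tfrac12)\omega\big)\sum_\pm e^{\eta\pm r/2}=\sum_\pm e^{\pm\rho/2}(n_\pm+t_\pm),$$
where
$$n_\pm=g-\frac12\mp\frac{\gamma^*}{2\rho^3},\qquad t_\pm=\frac{\gamma}{2\beta}-\theta\mp\frac\sigma\rho$$
have weights $0$ and $1$. Hence
$$\log c(x)=-\sum_{k\ge1}(k-1)!\,(2x)^k\operatorname{ch}_kZ=\sum_\pm\Big(n_\pm\log(1\mp\rho x)-\frac{2x\,t_\pm}{1\mp\rho x}\Big).$$
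With $\kappa=4x/(1-\beta x^2)$, this reads
$$c(x)=(1-\beta x^2)^{g-1/2}\,X\Big(\frac{x}{1-\beta x^2},\ \operatorname{artanh}\rho x\Big)\,e^{\kappa(\theta+x\sigma)}.\tag{1}$$

Integrating the last factor over $\operatorname{Pic}^0(C)$, one handle at a time, gives
$$\prod_{j=1}^g(\kappa-\kappa^2x^2\psi_j\psi_{j+g})=\kappa^ge^{\kappa x^2\gamma/2}.$$
So the integral of $c(x)$ over $\operatorname{Pic}^0(C)$ is $(4x)^g\zeta(x)$, where
$$\zeta(x)=\sum_k\zeta_kx^k=(1-\beta x^2)^{-1/2}X(x,\operatorname{artanh}\rho x).$$
Here $\zeta_k\in S$ has weight $k$. Since $\deg c\le2g-1$, we conclude that $\zeta_k$ vanishes in $H^*(N)$ for all $k\ge g$.

### Step 2. The relations determine integration up to a scalar

Logarithmic differentiation gives
$$\frac{\zeta'(x)}{\zeta(x)}=\frac{\alpha+\beta x+2\gamma x^2}{1-\beta x^2},\qquad\text{that is,}\qquad (k+1)\zeta_{k+1}=\alpha\zeta_k+k\beta\zeta_{k-1}+2\gamma\zeta_{k-2}.$$

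Suppose $\zeta_g,\zeta_{g+1},\zeta_{g+2}$ vanish at a point $(\alpha,\beta,\gamma)\in\mathbb C^3$. By the recursion, $\zeta(x)$ is then a polynomial, so $x\zeta'/\zeta\to\deg\zeta\ge0$ as $x\to\infty$. If $\beta\neq0$, the formula makes this limit infinite or $-1$. So $\beta=0$, and finiteness of the limit forces $\alpha=\gamma=0$.

The three polynomials thus have only the origin as a common zero, so they form a regular sequence. With $I=(\zeta_g,\zeta_{g+1},\zeta_{g+2})$, the Hilbert series of $S/I$ is
$$\frac{(1-t^g)(1-t^{g+1})(1-t^{g+2})}{(1-t)(1-t^2)(1-t^3)},$$
a monic polynomial of degree $3g-3$. So $S/I$ is one-dimensional in weight $3g-3$.

### Step 3. An explicit functional that kills $I$

For indeterminates $u,v$ and $y=\rho(u+\beta v)$, put
$$K(u,v)=\frac{y}{\sinh y}\sum_{k=0}^{g-1}u^{g-1-k}(-\beta v)^k\ \in\ \mathbb Q[u,v][[\beta]].$$
Define a linear map $\Phi:S\to\mathbb Q$ by comparing coefficients of $u^iv^k$ in
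$$\Phi\big(F\,X(u,y)\big)=[\beta^{g-1}]\,F\,K(u,v),\qquad F=1,\beta,\beta^2,\dots\tag{2}$$

If $u,v$ are given weights $-1,-3$, then $K$ is homogeneous of weight $1-g$. So $\Phi$ is supported in weight $3g-3$. By linearity, (2) remains true when $F,u,v$ are power series in $\beta$ over any field containing $\mathbb Q$. If $u$ has nonzero constant term, summing the geometric series modulo $\beta^g$ gives
$$\Phi\big(F\,X(u,y)\big)=[\beta^{g-1}]\ \frac{F\,u^g\rho}{\sinh y}.\tag{3}$$

Now let $u,v,x$ be indeterminates. Multiplying $X(u,y)$ by $\zeta(x)$ adds $x$ to $u$, adds $\operatorname{artanh}\rho x$ to $y$, and contributes the factor $(1-\beta x^2)^{-1/2}$. The addition formula says that
$$\sinh(y+\operatorname{artanh}\rho x)=(1-\beta x^2)^{-1/2}(\sinh y+\rho x\cosh y).$$
So (3) gives
$$\Phi\big(\zeta(x)\,\beta^jX(u,y)\big)=[\beta^{g-1-j}]\ \frac{(u+x)^g}{\rho^{-1}\sinh y+x\cosh y}.$$

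The denominator is linear in $x$ and equals $u+x$ at $\beta=0$. So each $\beta$-coefficient of its reciprocal is a rational function of degree at most $-1$ in $x$. The left side, a polynomial in $x$, therefore has degree at most $g-1$. The coefficients of the series $\beta^jX(u,y)$ span $S$. Hence $\Phi(\zeta_kS)=0$ for $k\ge g$, and $\Phi$ kills $I$.

### Step 4. The constant

Taking $F=1$ and $u=-\beta v$ in (2) gives $\Phi(e^{2v\gamma})=g(-v)^{g-1}$. Thus
$$\Phi(\gamma^{g-1})=g!/(-2)^{g-1}\neq0 .$$
By Steps 1–3, integration over $N$ is a multiple of $\Phi$. By (b), the multiple is $\pm4^{g-1}$.

Taking $F=1$ and $v=0$ gives
$$\Phi(\alpha^{3g-3})=(3g-3)!\,[y^{2g-2}]\frac{y}{\sinh y}.$$
This has sign $(-1)^{g-1}$, because $y/\sinh y=\prod_{n\ge1}(1+y^2/n^2\pi^2)^{-1}$. So (a) fixes the sign:
$$\int_N=(-4)^{g-1}\,\Phi\quad\text{on }S.\tag{4}$$

### Step 5. Conclusion

Take any finite number of variables $x_l$, and set
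$$D=\prod_l(1-\beta x_l^2),\qquad u=\sum_l\frac{x_l}{1-\beta x_l^2},\qquad y=\sum_l\operatorname{artanh}\rho x_l .$$
By (1), the product $\prod_lc(x_l)$ restricts on $N$ to $D^{g-1/2}X(u,y)$. We also have
$$Du=\sum_lx_l\prod_{k\ne l}(1-\beta x_k^2)=U(\beta).$$
Since $e^{\pm y}=D^{-1/2}\prod_l(1\pm\rho x_l)$, we have $\sinh y=D^{-1/2}\rho\,Q(\beta)$. So (3) and (4) give
$$\int_N\prod_lc(x_l)=(-4)^{g-1}[\beta^{g-1}]\ \frac{U(\beta)^g}{Q(\beta)}.$$

The coefficient of $m_\lambda$ on the left is $(-2)^{3g-3}\int_N\xi_{\lambda_1}\cdots\xi_{\lambda_n}$. Since $(-4)^{g-1}/(-2)^{3g-3}=2^{1-g}$, Theorem 4 follows. ∎
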